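\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\Large\bf Motor effect for arbitrary potentials and transition rates:\\ a spanning tree approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the small diffusion limit of the stationary Fokker--Planck system that models motor proteins with several conformations on a bounded filament. The potentials need only be absolutely continuous. The transition coefficients need only be integrable and connect the conformations: they may vanish on arbitrary sets, be exponentially small, or be as large as the inverse of the diffusion. In all these cases the phase functions converge uniformly. The limit is an infimum over spanning trees and gives a necessary and sufficient condition for exponential concentration at an end of the filament.

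For smooth positive coefficients we obtain an approximation that is uniform in their size, the optimal rate of convergence, and the first corrector.
\end{abstract}

\noindent{\bf AMS Class. Numbers.} 34E15, 35B25, 60F10, 92C05

\section{Introduction}

Kinesins, myosins and dyneins turn chemical energy into directed motion along the filaments of a cell. In the ratchet description of this process (see \cite{JAP}), a protein diffuses in a potential that depends on its conformation, and the consumption of fuel makes it jump between conformations. The question is which combinations of potentials and jump rates select a direction. The rates matter as much as the potentials, since the jumps may be confined to a few active sites or may follow an Arrhenius law.

Consider $I\ge2$ conformations with potentials $\psi_i$, a diffusion $\sg>0$, and rates $\nu^\sg_{ij}(x)\ge0$ for the jump from $j$ to $i$. The stationary densities $n_i=n_i^\sg$ solve
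\begin{equation}\label{sys}
\left\{\begin{array}{ll}
-\sg n_i''-(\psi_i'n_i)'+\nu^\sg_{ii}n_i=\sum_{j\ne i}\nu^\sg_{ij}n_j&\text{in }(0,1),\\[4pt]
\sg n_i'+\psi_i'n_i=0&\text{at }x=0,1,
\end{array}\right.
\qquad \nu^\sg_{ii}=\sum_{j\ne i}\nu^\sg_{ji}.
\end{equation}
By a solution we mean that $n_i$ and the flux $F_i=-\sg n_i'-\psi_i'n_i$ are absolutely continuous and satisfy the equations almost everywhere. The normalization and the phase functions are
\begin{equation}\label{norm}
\sum_i n_i^\sg(0)=1,\qquad R_i^\sg=-\sg\ln n_i^\sg .
\end{equation}
One speaks of a {\em motor effect} when the total density, rescaled to unit mass, concentrates at an endpoint as $\sg\to0$. We take this endpoint to be $0$.

Sufficient conditions for the motor effect were found by Chipot, Hastings and Kinderlehrer \cite{CHK} and by Hastings, Kinderlehrer and McLeod \cite{HKM}. The closest work to ours is that of Perthame and Souganidis \cite{PS}, who studied the $R_i^\sg$ through a Hamilton--Jacobi equation. For bounded rates that are bounded away from zero, and $C^{2,1}$ potentials satisfying sign conditions, they identified the limit, without a rate of convergence (Theorems 2.1 and 2.3 there). For two conformations and rates of size $1/\sg$ they gave lower bounds for its slope (Theorem 3.1). For vanishing rates they gave partial information under a further structural hypothesis (Theorem 4.1). The later papers \cite{PS2,MS,PeS} concern homogenization, where the period of the potentials tends to zero. Vorotnikov \cite{V} compared the masses in successive wells when one potential is flat and the other is strong.

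We (i) prove convergence and identify the limit with no structural hypothesis on the potentials or on the set where the rates vanish, (ii) treat all sizes of positive rates in a single estimate, and (iii) show that the optimal rate in the main theorem of \cite{PS} is $\sqrt\sg$, and compute the term of that order. Everything is in one space dimension, as in \cite{PS}.

The method is to write $n_i^\sg$ as an integral over spanning trees. This idea comes from the Markov chain tree theorem and its use by Freidlin and Wentzell \cite[Chapter 6]{FW}, where the dynamics has finitely many recurrent classes. Aleandri, Colangeli and Gabrielli \cite{ACG} gave a continuous version for diffusions on a fixed metric graph. Here jumps can occur anywhere, so the trees have unbounded complexity. We control them by showing that suitable minors of the fundamental matrix of \eqref{sys} solve a finite cooperative linear system. Differential equations for minors are classical \cite{Mu}. So is the link between slowly varying irreducible cooperative systems and their Perron roots, see \cite{BLSS}. That link can fail for reducible systems \cite{MSS}, and this is the case created by vanishing rates.

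Section \ref{sec:gen} contains the general theorem. In Section \ref{sec:sites} we compute the limit in closed form for transitions on active sites, and Section \ref{sec:pos} gives the quantitative results.

\section{General transition coefficients}\label{sec:gen}

The only assumption on the potentials is
\begin{equation}\label{as:psi}
\psi_i\in W^{1,1}(0,1).
\end{equation}
For $i\neq j$ the rates have the form
\begin{equation}\label{as:nu}
\left\{\begin{array}{l}
\nu_{ij}^\sg(x)=\lambda_{ij}^\sg\,\nu_{ij}(x)\,e^{-c_{ij}(x)/\sg},\qquad 0\le\nu_{ij}\in L^1(0,1),\quad 0\le c_{ij}\in C([0,1]),\\[4pt]
\lambda_{ij}^\sg>0,\qquad \sg\ln\lambda_{ij}^\sg\to0,\qquad \sg\lambda_{ij}^\sg\to\gamma_{ij}\in[0,\infty)\quad\text{as }\sg\to0 .
\end{array}\right.
\end{equation}
We write $\supp\nu_{ij}$ for the support of the measure $\nu_{ij}\,dx$ and require that
\begin{equation}\label{as:irr}
\text{the graph with an edge $j\to i$ whenever $\supp\nu_{ij}\ne\emptyset$ is strongly connected.}
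\end{equation}

Some notation is needed to describe the limit. A {\em state} is a map $f$ from $\{0,\dots,I\}$ to itself with $f(0)=0$ and $f\circ f=f$. The set $S$ of states contains the identity $\id$ and the zero map $\zero$. Put
$$P(f)=\{l\ge1:f(l)=l\},\qquad d_f(y)=\sum_{l\ge1,\ l\notin P(f)}\psi_l'(y).$$
There are two kinds of {\em moves} between states.
\begin{itemize}
\item The {\em cut} $C_l$, $l\ge1$, applies when $f(l)\ne l$. It resets $f(l)$ to $l$, and so adds $l$ to $P(f)$.
\item The {\em link} $G_{ij}$, $i\ge0$, $j\ge1$, applies when $f(j)=j\ne f(i)$. It changes every value $j$ of $f$ into $f(i)$, and so removes $j$ from $P(f)$.
\end{itemize}
A {\em path} $\omega$ on $[x,x']$ consists of an initial state and finitely many moves, made from left to right at distinct points of $(x,x')$. Its state at $y$ is $\omega(y)$. The path is {\em admissible} if each of its links is a $G_{ij}$ with $i\ge1$, made at a point $y\in\supp\nu_{ij}$. Its cost $c(\omega)$ is the sum of the corresponding numbers $c_{ij}(y)$. For $0<x<1$, a {\em tree rooted at} $(x,i)$ consists of an admissible path on $[0,x]$ starting at $\id$, the move $G_{0i}$ at $x$, and an admissible path on $[x,1]$ ending at $\zero$.

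The following picture explains the name and is not used in the proofs. Draw one copy of $[0,1]$ for each conformation. Cuts break these lines into segments, and $G_{ij}$ is an arrow from line $j$ to line $i$. One segment carries the root, each of the others carries the tail of exactly one arrow, and the arrows lead to the root. The state at $y$ records how the lines are connected to the left of $y$.

Given rates $r=(r_{ij})_{i\neq j}$, let $A[r](y)$ be the matrix on $\mathbb R^S$ defined by
\begin{equation}\label{A}
(A[r]v)_f=d_fv_f+\sum_lv_{C_lf}+\sum_{i,j\ge1}r_{ij}\,v_{G_{ij}f},
\end{equation}
where moves that do not apply are omitted. It is {\em cooperative}: its off-diagonal entries are nonnegative. Set
$$A^\sg=A[\sg\nu^\sg],\qquad A^0=A[\bar\nu],\qquad \bar\nu_{ij}=\gamma_{ij}\nu_{ij}\mathbf 1_{\{c_{ij}=0\}}.$$
Let $\Lambda_f(y)$ be the Perron root, that is, the largest real eigenvalue, of the irreducible diagonal block of $A^0(y)$ that contains $f$. Finally, define
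\begin{equation}\label{W}
W_i(x)=\inf\Big\{c(\omega)-\int_0^1\Lambda_{\omega(y)}(y)\,dy\ :\ \omega\text{ is a tree rooted at }(x,i)\Big\}.
\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{as:psi}, \eqref{as:nu} and \eqref{as:irr}. Then \eqref{sys}, \eqref{norm} has a unique solution, and it is positive. Each $W_i$ is finite and extends continuously to $[0,1]$, and, as $\sg\to0$,
$$R_i^\sg\longrightarrow R_i:=W_i-\min_jW_j(0)\quad\text{uniformly in }[0,1].$$
\end{theorem}

If all the $\gamma_{ij}$ vanish, as they do for bounded rates, then $A^0$ is triangular and $\Lambda_f=d_f$. The integral in \eqref{W} telescopes. Up to the constant $-\sum_l\psi_l(1)$, we get
$$W_i(x)=\psi_i(x)+\inf_\omega\Big\{\sum_{G_{lj}\text{ at }y,\ l\ge1}\big(\psi_j(y)+c_{lj}(y)\big)-\sum_{C_l\text{ at }z}\psi_l(z)\Big\}.$$
In that case the $\nu_{ij}$ enter the limit only through their supports.

\begin{corollary}\label{cor:main}
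Under the same assumptions, let $R=\min_iR_i$ and let $\mu^\sg$ be the probability measure proportional to $\sum_in_i^\sg\,dx$. Every weak limit of $\mu^\sg$ is carried by the minimum points of $R$. Moreover,
$$\lim_{\sg\to0}\sg\ln\mu^\sg([\e,1])<0\ \text{ for all }\e\in(0,1)\quad\text{if and only if}\quad R>0\text{ in }(0,1].$$
\end{corollary}

Neither \eqref{as:irr} nor the bound on $\sg\lambda^\sg_{ij}$ can be dropped. If \eqref{as:irr} fails, some proper set of conformations has no entering edge. Summing and integrating their equations shows that, if a positive solution exists, the set has no leaving edge either. The system then splits and uniqueness is lost. For the second point, take $I=2$, $\psi_i=0$, $\nu^\sg_{12}=\lambda\mathbf 1_{(0,1/2)}$ and $\nu^\sg_{21}=\lambda\mathbf 1_{(1/2,1)}$. Then
$$R_1^\sg(1)-R_1^\sg(1/2)=\sg\ln\cosh\big(\tfrac12\sqrt{\lambda/\sg}\big),$$
which is unbounded when $\sg\lambda\to\infty$. For positive rates this last regime is covered in Section \ref{sec:pos}.

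\pf{Theorem \ref{th:main}}
For $x\le x'$ define $U(x,x')$ by $\sg\partial_{x'}U=UA^\sg(x')$ and $U(x,x)=\mathrm{Id}$. Then $-\sg\partial_xU=A^\sg(x)U$, and $U(x,x'')=U(x,x')U(x',x'')$. Iterating Duhamel's formula around the diagonal part of $A^\sg$ gives
\begin{equation}\label{dyson}
U(x,x')_{fg}=\sum\int\exp\Big(\frac1\sg\int_x^{x'}d_{\omega(y)}(y)\,dy\Big)\prod_{\text{cuts}}\frac{dz}{\sg}\prod_{\text{links}}\nu_{ij}^\sg(y)\,dy .
\end{equation}
The sum is over the sequences of moves that lead from $f$ to $g$, and the integral is over their ordered positions. Only admissible paths contribute. Put
\begin{equation}\label{Z}
Z_i(x)=\sum_{f:\,f(i)=i}U(0,x)_{\id,f}\;U(x,1)_{G_{0i}f,\zero}.
\end{equation}
We rely on two lemmas, whose proofs are postponed.

\begin{lemma}\label{lem:tree}
Trees rooted at $(x,i)$ exist for every $x\in(0,1)$ and every $i$. The functions $Z_i$ are positive in $[0,1]$ and solve \eqref{sys}, and every solution of \eqref{sys} is a multiple of $(Z_i)$.
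\end{lemma}

\begin{lemma}\label{lem:lap}
For $x<x'$ and $f,g\in S$,
$$\lim_{\sg\to0}\sg\ln U(x,x')_{fg}=V_{fg}(x,x'):=\sup_\omega\Big\{\int_x^{x'}\Lambda_{\omega(y)}(y)\,dy-c(\omega)\Big\},$$
where $\omega$ ranges over the admissible paths from $f$ to $g$, and $\sup\emptyset=-\infty$.
\end{lemma}

The lemmas give existence, uniqueness and positivity. They also show that $-\sg\ln Z_i(x)\to W_i(x)$ for $0<x<1$. The limit is finite because trees exist and the $\Lambda_f$ are integrable. Since
\begin{equation}\label{RZ}
R_i^\sg=-\sg\ln Z_i+\sg\ln\sum_jZ_j(0),
\end{equation}
it remains to prove that the functions $\sg\ln Z_i$ are equicontinuous for small $\sg$.

The function $u=F_i/n_i=(R_i^\sg)'-\psi_i'$ satisfies
\begin{equation}\label{ric}
\sg u'\ge u^2+\psi_i'u-\sg\nu_{ii}^\sg,\qquad u(0)=u(1)=0 .
\end{equation}
If $\psi_i'\in L^2$, integration yields $\|u\|_{L^2}\le\|\psi_i'\|_{L^2}+\|\sg\nu_{ii}^\sg\|_{L^1}^{1/2}$. This is bounded by \eqref{as:nu}, and equicontinuity follows. In general, \eqref{dyson} shows that replacing the $\psi_l$ by smooth potentials $\tilde\psi_l$ changes $\sg\ln Z_i$ by at most $\sum_l\|\psi_l'-\tilde\psi_l'\|_{L^1}$, for every $\sg$. Thus the family is uniformly as close as we wish to an equicontinuous one, and is itself equicontinuous. \qed

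\pf{Lemma \ref{lem:tree}}
Fix $(x,i)$. By \eqref{as:irr}, we can choose for every $j\ne i$ an edge $j\to\pi(j)$ so that iterating $\pi$ leads to $i$. Put $\pi(i)=0$. The links $G_{\pi(j)j}$ can be made in any order, starting from $\id$. Indeed, at each stage $f(l)$ is the end of the chain $l,\pi(l),\dots$ along the links already made. The final state is $\zero$. Make $G_{0i}$ at $x$, and the other links at distinct points of their supports where their rates are positive. This produces trees, and the positions range over a set of positive measure. Hence $Z_i(x)>0$, also when $x=0$ or $1$.

Write the equations as
$$-\sg n_l'=\psi_l'n_l+F_l,\qquad -F_l'=\nu_{ll}^\sg n_l-\sum_{j\ne l}\nu_{lj}^\sg n_j .$$
Consider the $I$ solutions with $F(1)=0$ and $n(1)=e_1,\dots,e_I$. For the rest of this proof, $n_l(y)$ and $F_l(y)$ are the row vectors formed by their $l$-th components. Let $M$ be the matrix with rows $F_l(0)$. The solutions of \eqref{sys} correspond to $\ker M$. Since $\sum_lF_l$ is constant, $\mathbf 1^TM=0$.

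For $f\in S$, let $\Delta_f$ be the determinant with rows
$$\alpha_l=n_l\quad\text{if }l\notin P(f),\qquad \alpha_l=\sum_{m:\,f(m)=l}F_m\quad\text{if }l\in P(f).$$
We claim that $-\sg\Delta'=A^\sg\Delta$, and differentiate row by row.

A row $l\notin P(f)$ contributes $\psi_l'\Delta_f$, plus the determinant with $F_l$ in row $l$. The latter is $\Delta_{C_lf}$: if $f(l)\ne0$, subtract row $l$ from row $f(l)$.

For the other rows, the rate $\nu^\sg_{ij}$ contributes $\sg\nu^\sg_{ij}n_j$ to $-\sg F_j'$ and its opposite to $-\sg F_i'$. If $j\notin P(f)$, the resulting determinants have a repeated row. If $f(i)=f(j)=j$, the two contributions cancel. In the remaining case $G_{ij}$ applies. If $f(i)=0$, the contribution is directly $\sg\nu_{ij}^\sg\Delta_{G_{ij}f}$. If $f(i)=m\ne0$, then, displaying only rows $j$ and $m$, it is $\sg\nu_{ij}^\sg$ times
$$\det(n_j,\alpha_m)+\det(\alpha_j,-n_j)=\det(n_j,\alpha_m+\alpha_j)=\Delta_{G_{ij}f}.$$
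This proves the claim. At $y=1$ we have $\Delta_\zero=1$ and all other $\Delta_f$ vanish, so $\Delta_f(x)=U(x,1)_{f,\zero}$.

Now add $n_i(x)$ to $F_i(x)$, and continue the modified solutions from $x$ down to $0$. This adds $\Delta_{G_{0i}f}(x)$ to $\Delta_f(x)$ if $f(i)=i$, and leaves $\Delta_f(x)$ unchanged otherwise. Therefore $\Delta_\id(0)=\det M$ increases by $Z_i(x)$. On the other hand, $M$ becomes $M+\xi\,n_i(x)$, where the column $\xi$ is the flux at $0$ of the solution with densities $0$ and fluxes $e_i$ at $x$. In particular $\mathbf 1^T\xi=1$. The formula for the determinant of a rank one perturbation gives
$$Z_i(x)=n_i(x)\,\mathrm{adj}(M)\,\xi .$$
Since $Z_i(x)>0$, the adjugate is not zero, and $M$ has rank $I-1$. It follows that $\mathrm{adj}(M)=w\mathbf 1^T$ with $w$ spanning $\ker M$. Hence $Z_i(x)=n_i(x)w$ for all $(x,i)$, which is the assertion. \qed

\pf{Lemma \ref{lem:lap}}
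Let $\|\cdot\|$ be the maximal absolute row sum and put $a=\|A^0\|\in L^1$. Then $-a\le d_f\le\Lambda_f\le a$. We use two standard facts on cooperative matrices. First, $T^{-1}\ln(e^{TA^0(y)})_{ff}$ lies between $d_f(y)$ and $a(y)$, and tends to $\Lambda_f(y)$ as $T\to\infty$. Second, $(e^{TA^0(y)})_{fg}>0$ exactly when the graph of $A^0(y)$ contains a walk from $f$ to $g$, possibly of length zero. For such pairs, let $L_{fg}(y)$ be the largest $\Lambda_{f'}(y)$ over the states $f'$ on these walks. It is the Perron root of the restriction of $A^0(y)$ to those states. Consequently
$$\eta_T(y):=\max_{f,g}\big[T^{-1}\ln(e^{TA^0(y)})_{fg}-L_{fg}(y)\big]_+\le2a(y),\qquad \eta_T(y)\to0\ \text{ as }T\to\infty .$$

Fix $T$ and divide $[x,x']$ into $\lceil(x'-x)/(\sg T)\rceil$ equal blocks. Their length $h$ satisfies $h/\sg\to T$. Let $B_y$ be the block containing $y$. It suffices to argue along a subsequence of an arbitrary sequence $\sg\to0$. By \eqref{as:nu}, $A^\sg\to A^0$ in $L^1$. We may therefore assume that, for a.e.\ $y$, the mean of $\|A^\sg-A^0(y)\|$ over $B_y$ tends to $0$. Gronwall's lemma then gives
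\begin{equation}\label{block}
U(B_y)\to e^{TA^0(y)}\quad\text{for a.e. }y .
\end{equation}
Recall also that the block means of an integrable function converge to it in $L^1$.

\smallskip\noindent{\em Lower bound.} Keeping only the diagonal entries of the blocks, we have
$$\sg\ln U(x,x')_{ff}\ge\int_x^{x'}\frac\sg h\ln U(B_y)_{ff}\,dy .$$
By \eqref{dyson}, the integrand is at least the mean of $d_f$ over $B_y$. We can thus apply Fatou's lemma with \eqref{block}, and then let $T\to\infty$, to get
\begin{equation}\label{stay}
\liminf_{\sg\to0}\sg\ln U(x,x')_{ff}\ge\int_x^{x'}\Lambda_f .
\end{equation}
Given an admissible path, surround its moves by small disjoint intervals $O$. If the move in $O$ is a link $G_{ij}$, the corresponding entry of $U(O)$ is at least $e^{-\int_Oa/\sg}\int_O\nu_{ij}^\sg$. Since $\int_O\nu_{ij}>0$, we have $\liminf\sg\ln\int_O\nu^\sg_{ij}\ge-\sup_Oc_{ij}$. For a cut, the entry is at least $e^{-\int_Oa/\sg}|O|/\sg$. Use \eqref{stay} between the intervals, multiply, and shrink the intervals. This gives $\liminf\sg\ln U_{fg}\ge V_{fg}$.

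\smallskip\noindent{\em Upper bound.} Fix $\theta\in(0,1)$ and define $V^\theta$ like $V$, with the cost $\theta c(\omega)$. Define $\tilde A^\sg$ and $\tilde U$ like $A^\sg$ and $U$, with $(1-\theta)c_{ij}$ in place of $c_{ij}$. Then $\tilde A^\sg\to A^0$ in $L^1$, so we may assume \eqref{block} for $\tilde U$.

If no admissible path joins $f$ to $g$ in a block $B$, then $U(B)_{fg}=0$. Otherwise, let $c_*$ be the infimum of the costs of such paths. By \eqref{dyson}, $U(B)_{fg}\le e^{-\theta c_*/\sg}\tilde U(B)_{fg}$, while $V_{fg}^\theta(B)\ge-\theta c_*-\int_Ba$. Hence
\begin{equation}\label{excess}
\sg\ln U(B)_{fg}-V^\theta_{fg}(B)\le\sg\ln\tilde U(B)_{fg}+\int_Ba\le\int_B\big(\|\tilde A^\sg\|+a\big).
\end{equation}
Let $h\,e(B)$ be the largest positive part of the left side over these pairs. We claim that
\begin{equation}\label{claim}
\limsup_{\sg\to0}e(B_y)\le\eta_T(y)\quad\text{for a.e. }y .
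\end{equation}

Take $y$ satisfying \eqref{block} for $\tilde U$ and which is a Lebesgue point of $a$, the $\Lambda_f$ and the $\bar\nu_{ij}$. If $(e^{TA^0(y)})_{fg}=0$, the middle term of \eqref{excess}, divided by $h$, tends to $-\infty$. Otherwise, choose a walk from $f$ to $g$ through a state $f'$ with $\Lambda_{f'}(y)=L_{fg}(y)$. Its steps are cuts, or links with $\bar\nu_{ij}(y)>0$. For each such link the set $\{\bar\nu_{ij}>0\}\cap\supp\nu_{ij}$ has density one at $y$, and $c_{ij}=0$ on it. So there is an admissible path in $B_y$ of zero cost that reaches $f'$ within a length $o(h)$ and leaves it only in a final length $o(h)$. Thus $\liminf V_{fg}^\theta(B_y)/h\ge L_{fg}(y)$. Since $U\le\tilde U$ entrywise, \eqref{claim} follows from \eqref{block}.

Admissible paths can be concatenated. Multiplying the matrices of the blocks, we obtain
$$\sg\ln U(x,x')_{fg}\le V^\theta_{fg}(x,x')+\frac\sg h\ln|S|+\int_x^{x'}e(B_y)\,dy .$$
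The bound \eqref{excess} allows us to use Fatou's lemma with \eqref{claim}. The upper limit is therefore at most $V_{fg}^\theta+T^{-1}\ln|S|+\int\eta_T$. Let $T\to\infty$, and then $\theta\to1$. The last step is justified because $\theta\mapsto V^\theta_{fg}$ is either identically $-\infty$, or finite and convex on $(0,\infty)$. \qed

\pf{Corollary \ref{cor:main}}
Uniform convergence gives $-\sg\ln\mu^\sg(K)\to\min_KR-\min_{[0,1]}R$ for every closed interval $K$ of positive length. Both assertions follow, since $R$ is continuous and $R(0)=0$. \qed

\section{Transition coefficients supported on active sites}\label{sec:sites}

The infimum \eqref{W} can be computed when the transitions take place at common sites. Let $E=\bigcup_{i\ne j}\supp\nu_{ij}$ and assume that
\begin{equation}\label{as:sites}
\left\{\begin{array}{l}
c_{ij}=0\text{ and }\gamma_{ij}=0\text{ for all }i\neq j,\quad E\ne\emptyset,\text{ and,}\\
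\text{for each $y\in E$, the edges $j\to i$ with $y\in\supp\nu_{ij}$ form a strongly connected graph.}
\end{array}\right.
\end{equation}
The set $E$ may have infinitely many gaps, or empty interior. With $s_\pm=\max(\pm s,0)$, put
$$p_0=\big(\min_l\psi_l'\big)_+-\big(\max_l\psi_l'\big)_- .$$
For $K=[\alpha,\beta]$, the lowest barriers for crossing $K$ from the left and from the right are
$$b^-(K)=\min_l\big(\max_K\psi_l-\psi_l(\alpha)\big),\qquad b^+(K)=\min_l\big(\max_K\psi_l-\psi_l(\beta)\big).$$

\begin{theorem}\label{th:sites}
Assume \eqref{as:psi}, \eqref{as:nu} and \eqref{as:sites}. Then all the $R_i$ equal $R$ on $E$, and, for $x<x'$ in $E$,
$$R(x')-R(x)=\int_{E\cap[x,x']}p_0\,dy+\sum_K\big(b^-(K)-b^+(K)\big),$$
where $K$ ranges over the closures of the components of $[x,x']\setminus E$.
\end{theorem}

Outside $E$ the fluxes are locally constant and the equations can be integrated explicitly. The case $E=[0,1]$ contains Theorems 2.1 and 2.3 of \cite{PS}, without their hypotheses on the potentials.

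\begin{corollary}\label{cor:sites}
If in addition $E=[0,1]$, then $R_i^\sg(x)\to\int_0^xp_0\,dy$ uniformly, for every $i$.
\end{corollary}

Across a gap, the formula is not local. In particular, the identity $R'=\min_l\psi_l'$ on intervals where all the slopes are positive, stated in \cite[Theorem 4.1]{PS} for vanishing rates, needs a further hypothesis. Take $\psi_1=x$ and $\psi_2=x+\varphi$, where $\varphi\ge0$ is a smooth bump supported in $(1/2,1)$ with $|\varphi'|<1$. If $\nu^\sg_{12}=\nu^\sg_{21}$ is supported in $[0,1/2]$, then $n_i^\sg=\frac12e^{-\psi_i/\sg}$. Hence $R'=1$, although $\min_l\psi_l'<1$ where $\varphi'<0$.

\pf{Theorem \ref{th:sites}}
Let $S^-$ be the set of states with $f(l)\ne0$ for all $l\ge1$, and let $S^+=S\setminus S^-$. Admissible paths cannot leave $S^-$. So a tree stays in $S^-$ before its root and in $S^+$ after it. On $S^-$ the set $P(f)$ is not empty, and on $S^+$ it is not all of $\{1,\dots,I\}$. It follows that $d_f\le d^\pm$ on $S^\pm$, where
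$$d^-=\sum_l(\psi_l')_+-\big(\min_l\psi_l'\big)_+,\qquad d^+=\sum_l(\psi_l')_+-\big(\max_l\psi_l'\big)_- .$$

Call $\int d_{\omega(y)}(y)\,dy$ the gain of a path. If only cuts are made inside $K=[\alpha,\beta]$, the gain on $K$ is $\sum_l(\psi_l(z_l)-\psi_l(\alpha))$. Here $z_l\in K$ is the point where $l$ enters $P$, with $z_l=\alpha$ if it is there from the start and $z_l=\beta$ if it never enters. In $S^-$ some $z_l$ equals $\alpha$, and in $S^+$ some $z_l$ equals $\beta$. The supremum of these gains in $S^\pm$ is therefore
$$\Gamma^\pm(K)=\sum_l\big(\max_K\psi_l-\psi_l(\alpha)\big)-b^\pm(K).$$
For $x\le x'$ in $E$, put $\Phi^\pm(x,x')=\int_{E\cap[x,x']}d^\pm+\sum_K\Gamma^\pm(K)$, with the sum over the gaps. Let $x_0=\min E$ and $x_1=\max E$. We show that, for $x\in E$,
\begin{equation}\label{WE}
-W_i(x)=\Phi^-(x_0,x)+\Phi^+(x,x_1)+\sum_l\big(\psi_l(1)-\psi_l(x_1)\big).
\end{equation}
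This proves the theorem, because $d^+-d^-=p_0$ and $\Gamma^+-\Gamma^-=b^--b^+$. Both sides are continuous and $E$ has no isolated points, so we may take $0<x<1$. A tree rooted at $(x,i)$ is at $\id$ before $x_0$ and at $\zero$ after $x_1$. The preceding bounds then give the inequality $\le$.

For the converse, observe that a strongly connected set of links, together with cuts, allows the following changes.
\begin{itemize}
\item From any state in $S^-$ we reach $\id$ by cuts. We then reach a state with any prescribed $P\ne\emptyset$, by linking along a forest directed towards $P$.
\item From any state in $S^+$ we reach $\zero$. Indeed, choose an edge $j\to l$ with $f(j)\ne0=f(l)$, cut $j$ if necessary, apply $G_{lj}$, and repeat. From $\zero$, cuts give any prescribed $P$.
\end{itemize}
Every neighborhood of a point of $E$ contains infinitely many points of $E$. By \eqref{as:sites}, the same strongly connected set of links is available at infinitely many of them. So all these changes can be made in that neighborhood.

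Partition $[x_0,x_1]$ by finitely many points of $E$, including $x$. On each cell $K$, use a path made of cuts whose gain is close to $\Gamma^-(K)$ if $K$ is to the left of $x$, and to $\Gamma^+(K)$ if it is to the right. Join these paths by the changes above, in small neighborhoods of the partition points. Near $x$, pass through $\id$ and insert $G_{0i}$. Near $x_1$, end at $\zero$. Shrinking the neighborhoods and using the continuity of $W_i$, we find that $-W_i(x)$ is at least $\sum_K\Gamma^\pm(K)$, with these signs, plus the constant in \eqref{WE}.

Now refine the partition so that its points become dense in $E$ and eventually include the endpoints of every gap. The step functions $\Gamma^\pm(K)/|K|$ are bounded in absolute value by the cell means of $\sum_l|\psi_l'|$, so they are uniformly integrable. Each gap is eventually a cell. At a.e.\ $y\in E$ the cells shrink to $y$ and the $\psi_l$ are differentiable, so the step functions tend to $d^\pm(y)$. Vitali's theorem gives the inequality $\ge$ in \eqref{WE}. \qed

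Corollary \ref{cor:sites} follows because there are no gaps and $R(0)=0$.

\section{Non-vanishing transition coefficients of any size}\label{sec:pos}

In this section $\sg\le1/2$, $\lambda>0$ is arbitrary, and
\begin{equation}\label{as:pos}
\nu_{ij}^\sg=\lambda\nu_{ij},\qquad \nu_{ij}\ge k>0\ \ (i\neq j),\qquad \nu_{ij}\in C^{1,1}([0,1]),\qquad\psi_i\in C^{2,1}([0,1]).
\end{equation}
Positive constants $c,C$ depend only on $I$, $k$ and these norms, never on $\sg$ or $\lambda$.

Let $N(y)$ have entries $N_{ij}=-\nu_{ij}$ for $i\ne j$, and $N_{ii}=\nu_{ii}:=\sum_{j\ne i}\nu_{ji}$. For $\gamma>0$, let $H(p)$ be the Perron root of $\mathrm{diag}(p^2-p\psi_i'(y))-\gamma N(y)$. For $I=2$ and $\gamma=1$ this is the Hamiltonian of \cite[Section 3]{PS}. We have $H(0)=0$. Also $H(p)-p^2$ is convex, because the Perron root of a cooperative matrix is a convex function of its diagonal \cite{C}. Therefore $H(p)/p$, extended by $H'(0)$ at $0$, is strictly increasing and has exactly one zero. We call this zero $p(y,\gamma)$.

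\begin{theorem}\label{th:unif}
Assume \eqref{as:pos}. Then, for all $i$ and all $x\in[0,1]$,
$$\Big|R_i^\sg(x)-\int_0^xp(y,\sg\lambda)\,dy\Big|\le C\eta,\qquad
\eta=\begin{cases}\sg&\text{if }\sg\lambda\ge1,\\ \e+\e^{2/3},\quad\e=\sg\ln\dfrac e{\sg\lambda},&\text{if }\sg\lambda<1.\end{cases}$$
\end{theorem}

For $\lambda=1/\sg$, this replaces the lower bounds of \cite[Theorem 3.1]{PS} by the identity $R'=p(\cdot,1)$, for any $I$, and it determines $n_i^\sg$ up to bounded factors. If $\sg\lambda\to\infty$, relation \eqref{eig} below shows that $p$ tends to the average of the $\psi_i'$ against the probability vector in $\ker N$. For bounded rates we obtain the next term of the expansion.

Let $Y(y)=\{i:\psi_i'(y)=0\}$. When $Y(y)$ is neither empty nor everything, let $\mu(y)>0$ be the smallest real eigenvalue of $(N_{ij}(y))_{i,j\in Y(y)}$. Define
$$q=\begin{cases}\sqrt\mu&\text{where }\min_l\psi_l'=0<\max_l\psi_l',\\ -\sqrt\mu&\text{where }\min_l\psi_l'<0=\max_l\psi_l',\\ 0&\text{elsewhere.}\end{cases}$$

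\begin{theorem}\label{th:rate}
Assume \eqref{as:pos} with $\lambda=1$. Then, uniformly in $[0,1]$ and for all $i$,
$$R_i^\sg(x)=\int_0^xp_0\,dy+\sqrt\sg\int_0^xq\,dy+o(\sqrt\sg).$$
In particular the rate of convergence is $O(\sqrt\sg)$, and it is exactly of this order unless $q=0$ a.e.
\end{theorem}

The order $\sqrt\sg$ is attained under the hypotheses of \cite[Theorem 2.1]{PS}. It suffices to take $\psi_1'=1$ and $\psi_2'\ge0$ vanishing on one interval and positive on another.

When one of two potentials is flat, $p_0=0$ and the corrector decides the direction of transport. This case was treated in \cite{PS2} with a large number of periods, and in \cite{V} with a strong potential. Here the potential is fixed.

\begin{corollary}\label{cor:flat}
Assume \eqref{as:pos} with $\lambda=1$, $I=2$ and $\psi_2$ constant. Then, uniformly in $[0,1]$,
$$-\sqrt\sg\,\ln n_i^\sg(x)\to Q(x):=\int_0^x\mathrm{sgn}(\psi_1')\sqrt{\nu_{12}}\,dy .$$
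If $Q>0$ in $(0,1]$, the densities rescaled to unit total mass converge to $\rho_i\delta_0$, where $\rho$ is the probability vector in $\ker N(0)$.
\end{corollary}

For constant rates the condition holds, with any number of periods, if $\psi_1'>0$ on an initial part of each period longer than one half of it.

\pf{Theorem \ref{th:unif}}
Put $\gamma=\sg\lambda$. Let $A^\pm$ be the restrictions of $A[\gamma\nu]$ to the sets $S^\pm$ of Section \ref{sec:sites}. Since admissible paths cannot leave $S^-$, the two factors in \eqref{Z} are entries of the evolution matrices of $A^-$ and $A^+$.

Both matrices are irreducible. Every state of $S^-$ leads to $\id$, and $\id$ leads to $f\in S^-$ by the links $G_{f(l)l}$, $l\notin P(f)$. Every state of $S^+$ leads to $\zero$ within $S^+$, as seen above. From $\zero$ we reach $f\in S^+$ by cutting the $l$ with $f(l)\ne0$, and then making the links $G_{f(l)l}$ for $f(l)\notin\{0,l\}$. Let $\Lambda^\pm(y)$ be the two Perron roots.

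\begin{lemma}\label{lem:root}
We have $\Lambda^+(y)-\Lambda^-(y)=p(y,\gamma)$. Moreover, there is a positive probability vector $m$ such that, for $p=p(y,\gamma)$,
\begin{equation}\label{eig}
p(p-\psi_i')m_i=\gamma(Nm)_i\quad\text{for all }i,\qquad p=\sum_i\psi_i'm_i .
\end{equation}
\end{lemma}

Let $\kappa=\sqrt\gamma$ and $\delta=\min(1,\kappa)$. Conjugate $A^\pm$ by setting $\hat A^\pm_{fg}=\kappa^{|P(g)|-|P(f)|}A^\pm_{fg}$. Then
$$\hat A^\pm=\mathrm{diag}(d_f)+\kappa B^\pm(y),$$
where $B^\pm$ is irreducible and independent of $\gamma$, and each of its entries either vanishes identically or lies in $[c,C]$. The conjugation multiplies all the $Z_i$ by the same constant. So \eqref{RZ} remains true if $Z_i$ is defined through the evolution matrices $\hat U^\pm$ of $\hat A^\pm$, and we use this definition.

\begin{lemma}\label{lem:rows}
For $x\le x'$ and $f\in S^\pm$,
$$\Big|\sg\ln\sum_g\hat U^\pm(x,x')_{fg}-\int_x^{x'}\Lambda^\pm dy\Big|\le C\eta .$$
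\end{lemma}

Let $\tau=\sg/\max(1,\kappa)$. On an interval of length $\tau$, the integral of $|\Lambda^\pm|$ is at most $C\sg$. On such an interval, irreducibility and the Duhamel expansion also show that every entry of $\hat U^\pm$ lies in $[c\delta^{|S|},C]$. By splitting off a last interval of length $\tau$, we see that the estimate of Lemma \ref{lem:rows} holds for each single entry when $x'-x\ge\tau$. Hence, for $x\in[\tau,1-\tau]$,
$$\sg\ln Z_i(x)=\int_0^x\Lambda^-dy+\int_x^1\Lambda^+dy+O(\eta).$$
Evaluating \eqref{ric} at the extrema of $u$, as in \cite{PS}, gives $|(R_i^\sg)'|\le C\max(1,\kappa)$. The estimate therefore extends to $[0,1]$. We conclude with \eqref{RZ} and Lemma \ref{lem:root}. \qed

\pf{Lemma \ref{lem:root}}
Freeze the $\psi_i'$ and $\nu_{ij}$ at $y$. Apply Lemma \ref{lem:tree} on the interval $[-L,L]$, with diffusion $1$ and rates $\gamma\nu_{ij}$. The solution is
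$$Z_i^L(x)=\sum_{f\in S^-:\,f(i)=i}\big(e^{(L+x)A^-}\big)_{\id,f}\,\big(e^{(L-x)A^+}\big)_{G_{0i}f,\zero}.$$
Put $p=\Lambda^+-\Lambda^-$. By the Perron--Frobenius theorem, $e^{-L(\Lambda^++\Lambda^-)}Z_i^L(x)$ converges as $L\to\infty$, with all derivatives, to a multiple of $m_ie^{-px}$, where $m$ is a positive probability vector and the multiple is positive. The limit solves the differential equations and has zero total flux, which is \eqref{eig}. In particular $H(p)=0$. If $p\neq0$, this identifies $p$ as $p(y,\gamma)$. If $p=0$, then $Nm=0$ and $\mathbf 1^TN=0$, so $H'(0)=-\sum_i\psi_i'm_i=0$, and again $p=p(y,\gamma)$. \qed

\pf{Lemma \ref{lem:rows}}
We drop the signs. Suppose that $v(y)$ is a positive Lipschitz probability vector on an interval $J=[\alpha,\beta]$, and that, componentwise,
$$|\hat Av-\Lambda v|\le r\,v,\qquad v_g\ge c\delta^{|S|}.$$
The function $w(y)=(\hat U(\alpha,y)v(y))_f$ satisfies $|\sg(\ln w)'-\Lambda|\le r+\sg\sum_g|(\ln v_g)'|$. Therefore the error in the lemma, on $J$, is at most
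\begin{equation}\label{test}
r|J|+\sg\sum_g\int_J|(\ln v_g)'|\,dy+C\sg\ln(e/\delta).
\end{equation}
These errors add over consecutive intervals, because the row sums of a product of nonnegative matrices lie between the products of their extreme row sums.

The normalized Perron vector of $\hat A$ satisfies the required lower bound. Indeed,
$$\kappa B_{fg}v_g\le(\Lambda-d_f)v_f\le C\max(1,\kappa)v_f,$$
so $v_f\ge c\delta v_g$ along every edge, and $B$ is irreducible.

If $\kappa\ge1$, take this vector on the whole interval, with $r=0$. The matrices $\hat A/\kappa$ are uniformly Lipschitz in $y$ and stay in a fixed compact convex set of irreducible cooperative matrices. On that set the Perron vector is smooth and positive. So \eqref{test} is at most $C\sg$.

If $\kappa<1$, let $h=\min(1,\e^{1/3})$ and divide $[x,x']$ into at most $2/h$ intervals of length at most $h$. On each of them, replace the $\psi_l'$ and $\nu_{ij}$ by their affine interpolants. This gives a matrix $\tilde A(y)=A_0+yA_1$, with Perron root $\tilde\Lambda$ and normalized Perron vector $v\ge c\delta^{|S|}$. The diagonal entries of $\hat A-\tilde A$ are $O(h^2)$. Off the diagonal, $|\hat A_{fg}-\tilde A_{fg}|\le Ch^2\tilde A_{fg}$. Since
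$$\sum_{g\ne f}\tilde A_{fg}v_g=(\tilde\Lambda-\tilde A_{ff})v_f\le Cv_f,$$
we get $|\hat Av-\tilde\Lambda v|\le Ch^2v$. Pairing with a positive left eigenvector of $\hat A$ gives $|\Lambda-\tilde\Lambda|\le Ch^2$. We can thus take $r=Ch^2$.

It remains to bound the variation of $\ln v_g$. The sets $\{y\in J:v_g(y)=s\}$ form a semialgebraic family with parameters $(A_0,A_1,\alpha,\beta,s)$. The members of a semialgebraic family have a uniformly bounded number of connected components \cite[Chapter 3]{vdD}. Since $v_g$ is real analytic, it is either constant or takes each value at most $C$ times. Counting the preimages of each value, we obtain
$$\int_J|(\ln v_g)'|\,dy\le C\operatorname{osc}_J\ln v_g\le C\ln(e/\delta).$$
The sum of the errors \eqref{test} is then at most $C(h^2+\e/h)\le C(\e^{2/3}+\e)$. \qed

\pf{Theorem \ref{th:rate}}
Here $\gamma=\sg$, and the error in Theorem \ref{th:unif} is $O((\sg\ln(e/\sg))^{2/3})=o(\sqrt\sg)$. By dominated convergence, it is enough to show that $(p(y,\gamma)-p_0(y))/\sqrt\gamma$ is uniformly bounded and tends to $q(y)$ for every $y$, as $\gamma\to0$.

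Write $\underline s=\min_l\psi_l'(y)$ and $\overline s=\max_l\psi_l'(y)$. By \eqref{eig},
$$\underline s\le p\le\overline s,\qquad p(p-\psi_i')\le\gamma\nu_{ii}\le C\gamma\quad\text{for all }i.$$
If $p>0$, then $p_0=\underline s_+\le p$ and
$$(p-p_0)(p-p_0+|\underline s|)=p(p-\underline s)\le C\gamma .$$
The case $p<0$ is symmetric, with $\overline s$ in place of $\underline s$. If $p=0$, then $p_0=0$. Hence $|p-p_0|\le C\sqrt\gamma$ everywhere, and $p-p_0=O(\gamma)$ at each point where $\underline s\,\overline s\ne0$. Where $\underline s=\overline s=0$ we have $p=p_0=0$.

Suppose now that $\underline s=0<\overline s$. Then $p_0=0$ and $0<p=\sum_i\psi_i'm_i\to0$, so $m_i\to0$ for $i\notin Y$. For $i\in Y$, \eqref{eig} reads $(p^2/\gamma)m_i=(Nm)_i$. Every limit point of $(m,p^2/\gamma)$ thus gives a nonnegative eigenvector of $(N_{ij})_{i,j\in Y}$ together with its eigenvalue. By the Perron--Frobenius theorem this eigenvalue is $\mu$, so $p/\sqrt\gamma\to\sqrt\mu$. The case $\underline s<0=\overline s$ is symmetric. \qed

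\pf{Corollary \ref{cor:flat}}
We have $p_0=0$. Where $\psi_1'\ne0$ we have $Y=\{2\}$ and $\mu=\nu_{22}=\nu_{12}$. The first assertion is therefore Theorem \ref{th:rate}. If $Q>0$ in $(0,1]$, the rescaled mass of every interval $[\e,1]$ tends to $0$, so all limit points have the form $\rho_i\delta_0$. Integrating \eqref{sys} gives $\int_0^1Nn^\sg\,dx=0$, and hence $N(0)\rho=0$. \qed

\end{document}
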